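\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}_1}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\FD}{\mathcal{F}_D}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{p}\bigr)}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\im}{Im}

\begin{document}

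\title[Rigid analytic cocycles and Kronecker's function]{The Shimura--Shintani kernel for rigid analytic cocycles via Kronecker's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negrini proved that certain rigid analytic cocycles of weight $2k$ for $\SL_2(\Z[1/p])$, indexed by discriminants, are Fourier coefficients of a cusp form of weight $k+1/2$ and level $4p^2$. We give a short and elementary proof. Euler's beta integral expresses the cocycles as $p$-adic limits of finite sums over quadratic forms, and these sums are read off from the product of a Jacobi theta function and Kronecker's function. The argument needs no $p$-adic distributions, no residues and no periods of modular forms.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
For even $k>2$, the sum of $Q(z,1)^{-k}$ over the integral binary quadratic forms $Q$ of discriminant $D>0$ is Zagier's cusp form $f_{k,D}$ of weight $2k$ (\cite{Za1}). Kohnen and Zagier (\cite{KZ1}) showed that
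$$
\sum_{D>0}D^{k-1/2}f_{k,D}(z)\,q^D,\qquad q=e^{2\pi i\tau},
$$
is a cusp form of weight $k+1/2$ in $\tau$, and that it is a kernel for the Shimura--Shintani correspondence.

Negrini (\cite{Neg1}) found a $p$-adic version of this result, in which $k$ is odd and $f_{k,D}$ gives way to a rigid analytic cocycle $J_{k,D}$ in the sense of Darmon and Vonk (\cite{DV1}). Her theorem belongs to the $p$-adic Kudla program, together with the Borcherds lifts of \cite{DV2} and \cite{DGL} and the Shintani lift of \cite{Neg2}.

The proof in \cite{Neg1}, which is the only one we know of, passes through modular forms of weight $2k$. On the complex side, it introduces forms $f_{k,D}^{(p)}$ of level $p$, shows that their generating series is modular using theorems of Vign\'eras and Stopple, and computes their period polynomials. On the $p$-adic side, it constructs a Schneider--Teitelbaum lift by bounding and extending distributions, computes the annular residues of $J_{k,D}$, and appeals to the injectivity of the residue map. The two sides are joined by matching the periods with the residues.

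In this paper we prove the theorem without any of these steps. Apart from textbook facts, we quote only the classical transformation laws of two functions of Jacobi and Kronecker, which are stated in Section \ref{sec:theta}.

\subsection*{Statement of results and outline}

Let $p$ be an odd prime, let $k\geq3$ be odd, and put $\Gamma=\SL_2(\Z[1/p])$. Write $\mathcal{A}_{2k}$ for the space of rigid analytic functions on $\Hp=\PP(\C_p)-\PP(\Q_p)$, on which $\Gamma$ acts in weight $2k$. The space $\MS^\Gamma(\mathcal{A}_{2k})$ of \emph{rigid analytic cocycles} consists of the maps $J:\PP(\Q)\times\PP(\Q)\to\mathcal{A}_{2k}$ such that
$$
J\{r,s\}+J\{s,t\}=J\{r,t\},\qquad J\{\gamma r,\gamma s\}|\gamma=J\{r,s\}\quad(\gamma\in\Gamma).
$$

Let $\DD$ be the set of positive nonsquare integers $D$ with $\leg{D}=1$. For $D\in\DD$, let $\FD$ be the set of forms $Q=[a,b,c]$ of discriminant $D$ with coefficients in $\Z[1/p]$. We write $Q(x)=ax^2+bx+c$ and $Q(\infty)=a$. For $r,s\in\PP(\Q)$, the integer
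$$
\sigma_{r,s}(Q):=\tfrac12\bigl(\sgn Q(s)-\sgn Q(r)\bigr)
$$
is the intersection number of the geodesic joining the real roots of $Q$ with the geodesic from $r$ to $s$. (It is denoted $\gamma_Q\cdot(r,s)$ in \cite{Neg1}. The convention on orientations only affects a global sign.) Negrini's cocycles are
\begin{equation}\label{eq:J}
J_{k,D}\{r,s\}(z):=\sum_{Q\in\FD}\sigma_{r,s}(Q)\,Q(z)^{-k}.
\end{equation}
As in \cite{Neg1}, we choose $\F_p^+\subset\F_p^\times$ containing exactly one element of each pair $\pm\alpha$, and we normalise $\sqrt D\in\Z_p^\times$ by asking that it reduce into $\F_p^+$. Then $D^{k-1/2}$ means $(\sqrt D)^{2k-1}$. This normalisation presupposes that $p$ is odd; for $p=2$ see Remark \ref{rem:two}.

Finally, let $S$ be the $\Q$-vector space of cusp forms $g=\sum a_n(g)q^n$ of weight $k+1/2$ on $\Gamma_1(4p^2)$ whose coefficients are rational and vanish when $\leg{n}\neq1$.

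\begin{theorem*}
There is an element $\hat\Omega_k$ of $S\otimes_\Q\MS^\Gamma(\mathcal{A}_{2k})$ whose $D$-th coefficient is $D^{k-1/2}J_{k,D}$ for every $D\in\DD$. In particular, $\hat\Omega_k$ is a cusp form of weight $k+1/2$ and level $4p^2$, and its $D$-th coefficient is zero whenever $\leg{D}\neq1$.
\end{theorem*}

This contains the main theorem of \cite{Neg1} (Theorem 6.1 there), which is stated for the smaller group $\Gamma(4p^2)$ and for cusp forms with coefficients in $\bar\Q$.

In Section \ref{sec:padic} we approximate $D^{k-1/2}J_{k,D}$, uniformly in $D$, by linear expressions in certain polynomials $\kappa_{U,D}$. In Section \ref{sec:theta} we write down some explicit elements of $S$. We use them in Section \ref{sec:relations} to show that the $\kappa_{U,D}$ satisfy every linear relation which holds among the Fourier coefficients of the forms in $S$. Such relations pass to the limit, and the theorem follows in Section \ref{sec:main}.

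Several of the ideas come from earlier work. For $U=\Z_p$, the polynomial $\kappa_{U,D}$ is a multiple of the residue of $J_{k,D}$ found in \cite[Section 4.1]{Neg1}, and Lemma \ref{lem:disc} corresponds to the discussion of Heegner forms given there. Our approximation plays the part of a Riemann sum for the integral transform of Schneider and Teitelbaum (\cite{Sch}, \cite{Tei}). The link between sums of $Q(x)^{k-1}$ over forms with $ac<0$ and half-integral weight goes back to Cohen (\cite{Co}) and to Kohnen and Zagier (\cite{KZ2}); see also \cite{FM}. The function $G$ of Section \ref{sec:theta} is one of the indefinite theta functions of G\"ottsche and Zagier (\cite[Section 3]{GZ}). Testing modularity against linear relations is familiar from \cite{Bo}. What is new here is the direct estimate of Theorem \ref{thm:approx}, and the way in which these ingredients are combined.

\subsection*{Some notation}

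A matrix $\gamma$ with bottom row $(c,d)$ acts in weight $n$ by $(h|\gamma)(x)=(cx+d)^{-n}h(\gamma x)$. We use weight $-2$ on quadratic forms, and weight $2-2k$ on the space $\mathcal{P}_{2k-2}$ of rational polynomials of degree at most $2k-2$. By continued fractions, any two points of $\PP(\Q)$ are joined by a finite chain of pairs $(\gamma0,\gamma\infty)$ with $\gamma\in\SL_2(\Z)$. This is known as Manin's trick.

The $p$-adic roots of $Q\in\FD$ are $w_Q^\pm:=(-b\pm\sqrt D)/2a\in\Q_p$. For $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:equiv}
\sigma_{r,s}+\sigma_{s,t}=\sigma_{r,t},\qquad \sigma_{r,s}(Q|\gamma)=\sigma_{\gamma r,\gamma s}(Q),\qquad w^\pm_{Q|\gamma}=\gamma^{-1}w_Q^\pm .
\end{equation}
The last identity holds because $Q'(w_Q^\pm)=\pm\sqrt D$, and $(Q|\gamma)'(x)=Q'(\gamma x)$ at a root $x$ of $Q|\gamma$.

The affinoid $\Hp^{\leq n}$ is defined by the inequalities
$$
|\alpha z+\beta|_p\geq p^{-n}\max(|\alpha|_p,|\beta|_p)\max(1,|z|_p)\qquad(\alpha,\beta\in\Q_p).
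$$
A function on $\Hp$ is rigid analytic if on each $\Hp^{\leq n}$ it is a uniform limit of rational functions without poles there. A \emph{residue disc} is a fibre of the reduction map $\PP(\Q_p)\to\PP(\F_p)$. The group $\SL_2(\Z)$ permutes the residue discs transitively.

We put $e(v)=e^{2\pi iv}$ and $\vartheta(\tau,v)=\sum_{b\in\Z}q^{b^2}e(bv)$. Forms of weight $k+1/2$ transform with the factor $j(\gamma,\tau)^{2k+1}$, where $j(\gamma,\tau)=\vartheta(\gamma\tau,0)/\vartheta(\tau,0)$. On $\Gamma_1(4)$ one has $j(\gamma,\tau)^2=c\tau+d$.

\section{The cocycles $J_{k,D}$ as limits of finite sums}\label{sec:padic}

This section contains all the $p$-adic analysis that we need. We begin by reproving the split case of \cite[Theorem 2.1]{Neg1}.

\begin{proposition}\label{prop:conv}
For $D\in\DD$, the series \eqref{eq:J} converges and defines an element of $\MS^\Gamma(\mathcal{A}_{2k})$.
\end{proposition}

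\begin{proof}
Let $\|Q\|=\max(|a|_p,|b|_p,|c|_p)$, which is invariant under $\SL_2(\Z)$. Only finitely many $Q\in\FD$ have $\sigma_{r,s}(Q)\neq0$ and $\|Q\|\leq p^m$. Indeed, Manin's trick reduces this to $(r,s)=(0,\infty)$, and then $a,b,c\in p^{-m}\Z$ satisfy $ac<0$ and $b^2+4|ac|=D$. Since $Q$ is a product of two linear factors over $\Q_p$, Gauss's lemma gives $|Q(z)|_p\geq p^{-2n}\|Q\|$ on $\Hp^{\leq n}$. So the terms of \eqref{eq:J} tend to zero uniformly on $\Hp^{\leq n}$. The cocycle conditions follow from \eqref{eq:equiv}.
\end{proof}

\begin{definition}
For a compact open subset $U$ of $\PP(\Q_p)$ and $D\in\DD$, let
$$
\phi_U(Q):=\one_U(w_Q^+)-\one_U(w_Q^-),\qquad
\kappa_{U,D}\{r,s\}:=\sum_{Q\in\FD}\sigma_{r,s}(Q)\,\phi_U(Q)\,Q^{k-1}\in\mathcal{P}_{2k-2}.
$$
\end{definition}

To see that the sum is finite, fix $z\in\Hp$ and consider the continuous injection
$$
\iota:\PP(\Q_p)\to\C_p,\qquad \iota(x)=1/(z-x).
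$$
The points $u^\pm:=\iota(w_Q^\pm)$ satisfy
\begin{equation}\label{eq:u}
u^+-u^-=\sqrt D/Q(z).
\end{equation}
If $\phi_U(Q)\neq0$, then $|Q(z)|_p^{-1}$ is therefore at least the distance between the disjoint compact sets $\iota(U)$ and $\iota(\PP(\Q_p)-U)$. This happens for only finitely many nonzero terms of the convergent series \eqref{eq:J}.

\begin{theorem}\label{thm:approx}
Let $z\in\Hp$ and $\varepsilon>0$. There are finitely many compact open sets $U_i$ and linear maps $\ell_i:\mathcal{P}_{2k-2}\to\C_p$ such that, for all $D\in\DD$ and all $r,s\in\PP(\Q)$,
$$
\Bigl|D^{k-1/2}J_{k,D}\{r,s\}(z)-\sum_i\ell_i\bigl(\kappa_{U_i,D}\{r,s\}\bigr)\Bigr|_p\leq\varepsilon .
$$
\end{theorem}

\begin{proof}
We will only integrate polynomials, and we do so by formal antiderivatives. For $Q\in\FD$ put
$$
Q^*(u):=u^2Q(z-1/u)=Q(z)(u-u^+)(u-u^-).
$$
The substitution $u=u^-+(u^+-u^-)y$, together with \eqref{eq:u}, gives
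\begin{equation}\label{eq:beta}
\int_{u^-}^{u^+}Q^*(u)^{k-1}du=\beta_k\frac{D^{k-1/2}}{Q(z)^k},\qquad
\beta_k:=\int_0^1(y^2-y)^{k-1}dy\in\Q^\times .
\end{equation}

We now round the endpoints. Let $\delta>0$. The equivalence relation $|\iota(x)-\iota(x')|_p\leq\delta$ has open classes, so it divides $\PP(\Q_p)$ into finitely many compact open sets $U_i$. Choose $u_i\in\iota(U_i)$ and define
$$
\ell_i(P):=\beta_k^{-1}\int_0^{u_i}u^{2k-2}P(z-1/u)\,du .
$$
If $\tilde u^\pm$ denotes the point $u_i$ which lies within $\delta$ of $u^\pm$, then
\begin{equation}\label{eq:rounded}
\int_{\tilde u^-}^{\tilde u^+}Q^*(u)^{k-1}du=\beta_k\sum_i\phi_{U_i}(Q)\,\ell_i(Q^{k-1}).
\end{equation}
We claim that \eqref{eq:beta} and \eqref{eq:rounded} differ by at most $M\delta^k$, where $M=|(2k-1)!|_p^{-1}$. Note that $|\int_0^1R(y)dy|_p\leq M$ for any polynomial $R$ of degree at most $2k-2$ whose coefficients have absolute value at most $1$.

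If $|Q(z)|_p\geq1/\delta$, then \eqref{eq:beta} has absolute value at most $M\delta^k$. Moreover $\tilde u^+=\tilde u^-$ by \eqref{eq:u}, so \eqref{eq:rounded} is zero. If $|Q(z)|_p<1/\delta$, put $h=\tilde u^\pm-u^\pm$. The error made at the endpoint $u^\pm$ is
$$
\int_{u^\pm}^{u^\pm+h}Q^*(u)^{k-1}du=h^k\int_0^1\bigl(Q(z)h\,y^2\pm\sqrt D\,y\bigr)^{k-1}dy,
$$
and this has absolute value at most $M\delta^k$ because $|Q(z)h|_p\leq1$. The claim is proved.

It remains to multiply by $\sigma_{r,s}(Q)/\beta_k$, to sum over $Q$ using the ultrametric inequality, and to take $\delta$ so small that $M\delta^k\leq|\beta_k|_p\,\varepsilon$.
\end{proof}

\section{Cusp forms attached to Kronecker's function}\label{sec:theta}

Here we work over $\C$ and construct elements of $S$. Kronecker's function is
$$
K(\tau;u,w):=\sum_{a,c\in\Z}(\one_{a>0}-\one_{c>0})\,q^{-ac}e(au+cw),\qquad 0<\im u,\,\im w<\im\tau .
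$$
It is continued meromorphically by Kronecker's identity
$$
K(\tau;u,w)=\frac{\theta'(0)\,\theta(u-w)}{2\pi i\,\theta(u)\,\theta(w)},\qquad
\theta(u)=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}e\bigl((n+\tfrac12)u\bigr).
$$
Its poles lie where $u$ or $w$ is in $\Z\tau+\Z$, it has period $1$ in $u$ and in $w$, and for $\gamma\in\SL_2(\Z)$, $\rho=c\tau+d$ and $m,n\in\Z$ it satisfies
\begin{align*}
K(\gamma\tau;u/\rho,w/\rho)&=\rho\,e(-cuw/\rho)\,K(\tau;u,w),\\
K(\tau;u+m\tau,w+n\tau)&=e(mn\tau+mw+nu)\,K(\tau;u,w).
\end{align*}
See \cite[Section 3]{Za2}, in whose notation $K=-F_\tau(2\pi iu,-2\pi iw)$. For $\gamma\in\Gamma_0(4)$ and $m\in\Z$ we also have Jacobi's formulas (\cite[Chapter I, Sections 1 and 7]{Mu})
\begin{align*}
\vartheta(\gamma\tau,v/\rho)&=j(\gamma,\tau)\,e(cv^2/4\rho)\,\vartheta(\tau,v),\\
\vartheta(\tau,v+2m\tau)&=e(-m^2\tau-mv)\,\vartheta(\tau,v).
\end{align*}

For $Z=(u,v,w)\in\C^3$ put
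$$
G(\tau,Z):=\vartheta(\tau,v)K(4\tau;u,w),\qquad N(Z):=(v^2-uw)/4,
$$
and let $\langle Y,Z\rangle=N(Y+Z)-N(Y)-N(Z)$. The function $G$ is $\Z^3$-periodic in $Z$. Multiplying the formulas above, we get for $\gamma\in\Gamma_1(4)$ and $Y\in4\Z^3$
\begin{align}
G(\gamma\tau,Z/\rho)&=j(\gamma,\tau)^3\,e\bigl(cN(Z)/\rho\bigr)\,G(\tau,Z),\label{eq:mod}\\
G(\tau,Z+\tau Y)&=e\bigl(-\tau N(Y)-\langle Y,Z\rangle\bigr)\,G(\tau,Z).\label{eq:ell}
\end{align}
The level $4p^2$ comes from the following lemma.

\begin{lemma}\label{lem:level}
Let $\xi\in p^{-1}\Z^3$ and $\gamma\in\Gamma_1(4p^2)$. If $N(Z)=0$, then away from the poles
$$
G(\gamma\tau,\xi+Z/\rho)=j(\gamma,\tau)^3\,G(\tau,\xi+Z).
$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:mod} at the point $\rho\xi+Z$, and then \eqref{eq:ell} with $Y=c\xi$. The left side becomes $j(\gamma,\tau)^3e(E)\,G(\tau,d\xi+Z)$, where
$$
E=cN(\rho\xi+Z)/\rho-\tau N(c\xi)-\langle c\xi,d\xi+Z\rangle=-cd\,N(\xi).
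$$
This is an integer because $4p^2$ divides $c$. Moreover $d\xi\equiv\xi\pmod{\Z^3}$.
\end{proof}

Call a function $\phi:\Z^3\to\Q$ on integral forms \emph{admissible} if $\phi(Q)$ depends only on $Q$ modulo $p$ and vanishes unless $\leg{\disc Q}=1$.

\begin{proposition}\label{prop:theta}
Let $\phi$ be admissible and let $0<\nu<2k-2$. There is a form $g_\nu\in S$ such that, for all $D\in\DD$, the number $a_D(g_\nu)$ is the coefficient of $x^\nu$ in
$$
\sum_{Q\in\Z^3,\ \disc Q=D}\sigma_{0,\infty}(Q)\,\phi(Q)\,Q(x)^{k-1}.
$$
\end{proposition}

\begin{proof}
Write $\phi(Q)=\sum_\xi\hat\phi(\xi)\,e(a\xi_1+b\xi_2+c\xi_3)$, where $\xi$ runs over $p^{-1}\Z^3/\Z^3$. Fix a real number $x>0$ and consider the meromorphic function
$$
H(\tau,t):=\sum_\xi\hat\phi(\xi)\,G\bigl(\tau,\xi+t(x^2,x,1)\bigr).
$$
Let $g(\tau,x)$ be the coefficient of $(2\pi it)^{k-1}/(k-1)!$ in its Laurent expansion at $t=0$. Since $N(x^2,x,1)=0$, Lemma \ref{lem:level} gives $H(\gamma\tau,t/\rho)=j(\gamma,\tau)^3H(\tau,t)$, and hence
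\begin{equation}\label{eq:weight}
g(\gamma\tau,x)=j(\gamma,\tau)^{2k+1}g(\tau,x)\qquad\text{for }\gamma\in\Gamma_1(4p^2).
\end{equation}

Next we compute $g$. When $\im t$ is small and positive,
$$
H(\tau,t)=\sum_{Q\in\Z^3}(\one_{a>0}-\one_{c>0})\,\phi(Q)\,e(tQ(x))\,q^{b^2-4ac}.
$$
The sum of the terms with $ac<0$ converges in a full neighbourhood of $t=0$. The terms with $ac=0$ form geometric series, which add up to
$$
\sum_{b\in\Z}\sum_{m=1}^p\Bigl(\phi(m,b,0)\frac{e(t(mx^2+bx))}{1-e(ptx^2)}-\phi(0,b,m)\frac{e(t(bx+m))}{1-e(pt)}\Bigr)q^{b^2}.
$$
The Bernoulli polynomials are defined by $e^{yT}/(e^T-1)=\sum_nB_n(y)T^{n-1}/n!$, so
\begin{multline}\label{eq:g}
g(\tau,x)=\sum_{ac<0}\sigma_{0,\infty}(Q)\,\phi(Q)\,Q(x)^{k-1}q^{b^2-4ac}\\
-\frac{p^{k-1}}{k}\sum_{b\in\Z}\sum_{m=1}^p\Bigl(\phi(m,b,0)\,x^{2k-2}B_k\bigl(\tfrac{m+b/x}{p}\bigr)-\phi(0,b,m)\,B_k\bigl(\tfrac{m+bx}{p}\bigr)\Bigr)q^{b^2}.
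\end{multline}
This is a polynomial in $x$. Let $g_\nu(\tau)$ be its coefficient of $x^\nu$. As $x>0$ was arbitrary, $g_\nu$ satisfies \eqref{eq:weight}. By \eqref{eq:g}, the numbers $a_n(g_\nu)$ are rational, vanish unless $\leg{n}=1$, and have the required values for $n\in\DD$.

Cuspidality follows from a trivial estimate. The coefficient of $x^\nu$ in $Q(x)^{k-1}$ involves neither $a^{k-1}$ nor $c^{k-1}$, so each of its monomials is divisible by $b$ or by $ac$. It is therefore $O(n^{k-3/2})$ when $ac<0$ and $b^2+4|ac|=n$. By the divisor bound there are $O(n^{3/4})$ such forms. The second line of \eqref{eq:g} contributes $O(n^{k/2})$ to $a_n(g_\nu)$. Thus $a_n(g_\nu)=O(n^{k-3/4})$, and $g_\nu$ is holomorphic with $g_\nu(\tau)=O((\im\tau)^{-k-1/4})$. If $\gamma\in\SL_2(\Z)$ does not fix $\infty$, it follows that
$$
|c\tau+d|^{-k-1/2}\,|g_\nu(\gamma\tau)|=O\bigl((\im\tau)^{-1/4}\bigr)
$$
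as $\im\tau\to\infty$ in any vertical strip. Since also $a_0(g_\nu)=0$, the form $g_\nu$ vanishes at every cusp.
\end{proof}

\section{Linear relations among the polynomials $\kappa_{U,D}$}\label{sec:relations}

We now compare the polynomials of Section \ref{sec:padic} with the cusp forms of Section \ref{sec:theta}, starting from the case of a residue disc.

\begin{lemma}\label{lem:disc}
Let $U$ be a residue disc. There is an admissible function $\phi$ such that, for all $D\in\DD$ and $Q\in\FD$, we have $\phi_U(Q)=\phi(Q)$ if $Q$ is integral and $\phi_U(Q)=0$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} and the action of $\SL_2(\Z)$, we may assume that $U=p\Z_p$. Put $\phi(Q)=\pm1$ if $p\mid c$ and $\pm b$ reduces into $\F_p^+$, and $\phi(Q)=0$ otherwise. This function is admissible.

Suppose that $\phi_U(Q)=\pm1$, that is, $|w_Q^\pm|_p<1\leq|w_Q^\mp|_p$. From $a(w_Q^+-w_Q^-)=\sqrt D$ we get $|aw_Q^\mp|_p=1$. Hence $|a|_p\leq1$, $|c|_p=|aw_Q^+w_Q^-|_p<1$, and $b=\pm\sqrt D-2aw_Q^\pm\equiv\pm\sqrt D\pmod{2p\Z_p}$. So $Q$ is integral and $\phi(Q)=\pm1$. Conversely, if $Q$ is integral and $\phi(Q)\neq0$, then $0$ is a simple root of $Q$ modulo $p$. By Hensel's lemma exactly one root of $Q$ lies in $p\Z_p$, so $\phi_U(Q)\neq0$.
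\end{proof}

\begin{definition}
A \emph{relation} is a family of rational numbers $(\lambda_D)_{D\in\DD}$, almost all zero, such that $\sum_D\lambda_Da_D(g)=0$ for every $g\in S$.
\end{definition}

\begin{theorem}\label{thm:relations}
Let $(\lambda_D)$ be a relation. Then $\kappa_U:=\sum_D\lambda_D\kappa_{U,D}$ is zero for every compact open subset $U$ of $\PP(\Q_p)$.
\end{theorem}

\begin{proof}
By \eqref{eq:equiv}, we have
\begin{equation}\label{eq:kappa}
\kappa_U\{r,s\}+\kappa_U\{s,t\}=\kappa_U\{r,t\},\qquad
\kappa_U\{\gamma r,\gamma s\}=\kappa_{\gamma^{-1}U}\{r,s\}|\gamma^{-1}\quad(\gamma\in\Gamma).
\end{equation}
Suppose first that $U$ is a residue disc. Lemma \ref{lem:disc} and Proposition \ref{prop:theta} show that
$$
\kappa_U\{0,\infty\}=A_Ux^{2k-2}+C_U
$$
for some $A_U,C_U\in\Q$. The matrices $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ send $(0,\infty)$ to $(0,1)$ and $(1,\infty)$. Setting $V=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)^{-1}U$, we can therefore write $\kappa_U\{0,\infty\}=\kappa_U\{0,1\}+\kappa_U\{1,\infty\}$ as
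$$
A_Ux^{2k-2}+C_U=A_Vx^{2k-2}+(C_V+A_{U-1})(x-1)^{2k-2}+C_{U-1}.
$$
Hence $C_U=C_{U-1}$ and $A_{U-1}=-C_V$.

The involution $[a,b,c]\mapsto[a,-b,c]$ preserves $\sigma_{0,\infty}(Q)$ and $Q(0)$, and it replaces $w_Q^\pm$ by $-w_Q^\mp$. If $U=-U$, it changes the sign of $\phi_U$, so that $C_U=0$. Every residue disc is an integer translate of one with $U=-U$, namely the disc of $0$ or the disc of $\infty$. So all the $C_U$ vanish, and then so do all the $A_U$.

Manin's trick and \eqref{eq:kappa} now give $\kappa_U\{r,s\}=0$ for all $r,s$ and all residue discs $U$. By \eqref{eq:kappa} again, $\kappa_U=0$ for every $\Gamma$-translate $U$ of $p\Z_p$. These translates include the balls $m+p^{2n+1}\Z_p$ with $m\in\Z$ and $n\geq0$, as well as their images under $x\mapsto-1/x$. Any compact open set is a finite disjoint union of such sets, and $\kappa_U$ is additive in $U$.
\end{proof}

\section{The modularity of the generating series}\label{sec:main}

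We can now prove the theorem of the introduction.

\begin{theorem}
There is an element $\hat\Omega_k$ of $S\otimes_\Q\MS^\Gamma(\mathcal{A}_{2k})$ whose $D$-th coefficient is $D^{k-1/2}J_{k,D}$ if $D\in\DD$, and is zero if $\leg{D}\neq1$.
\end{theorem}

\begin{proof}
Let $(\lambda_D)$ be a relation. By Theorems \ref{thm:approx} and \ref{thm:relations}, for all $r,s,z$ and every $\varepsilon>0$ the number $\sum_D\lambda_DD^{k-1/2}J_{k,D}\{r,s\}(z)$ has absolute value at most $\varepsilon\max_D|\lambda_D|_p$. Therefore
\begin{equation}\label{eq:final}
\sum_D\lambda_DD^{k-1/2}J_{k,D}=0 .
\end{equation}

The space $S$ is finite dimensional. Choose a basis $a_{D_1},\dots,a_{D_n}$ for the span of the linear forms $a_D$ on $S$ with $D\in\DD$, and choose $h_1,\dots,h_n\in S$ such that $a_{D_i}(h_l)=\delta_{il}$. For each $D\in\DD$ we then have $a_D=\sum_ia_D(h_i)\,a_{D_i}$ on $S$. Applied to this relation, \eqref{eq:final} says that $D^{k-1/2}J_{k,D}$ is the $D$-th coefficient of
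$$
\hat\Omega_k:=\sum_{i=1}^nh_i\otimes D_i^{k-1/2}J_{k,D_i}.
$$
This lies in $S\otimes_\Q\MS^\Gamma(\mathcal{A}_{2k})$ by Proposition \ref{prop:conv}. Its coefficients with $\leg{D}\neq1$ vanish by the definition of $S$.
\end{proof}

\begin{remark}\label{rem:two}
For $p=2$ the two square roots of $D$ are congruent modulo $p$, so the convention of \cite{Neg1} does not define $D^{k-1/2}$. One can instead take $D\equiv1\pmod 8$ and $\sqrt D\equiv1\pmod4$. The function $\phi$ of Lemma \ref{lem:disc} then has period $4$. With $4$ in place of $p$ as the period in Section \ref{sec:theta}, the same proof gives the theorem in level $64$.
\end{remark}

\end{document}
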